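\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\cP}{\mathcal P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Harish-Chandra densities: sampling for all compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
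We show that exponential densities on the adjoint orbits of any compact connected Lie group can be sampled exactly in expected polynomial time. The algorithm is the same in all Dynkin types, and its cost depends only logarithmically on the size of the parameters. We also show that the $\beta$-corners density on a Gelfand--Tsetlin polytope is log-concave for $\beta\ge2$. This gives a polynomial-time sampler for the quaternionic Harish-Chandra--Itzykson--Zuber distribution.
\end{abstract}

\section{Introduction}

Let $K$ be a compact connected Lie group with an invariant inner product on its Lie algebra $\fk$. Two elements $y,\la\in\fk$ determine a probability distribution on the adjoint orbit of $\la$, with density proportional to $e^{\ip yX}$ with respect to the invariant measure. Its normalizing constant was found by Harish-Chandra~\cite{HC}. For $K=U(n)$ this constant is the Harish-Chandra--Itzykson--Zuber (HCIZ) integral~\cite{IZ}. These are the maximum entropy distributions on orbits~\cite{LV1,LV2}, and they and their analogs occur in random matrix theory, in statistics~\cite{Ho} and in differential privacy~\cite{KT}. Sampling from them is a basic algorithmic problem. It is not covered by the theory of log-concave sampling because an orbit is not convex.

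For the unitary group a polynomial-time approximate sampler was found by Leake, McSwiggen and Vishnoi~\cite{LMV}. They map an orbit onto a Gelfand--Tsetlin (GT) polytope by taking the eigenvalues of the corners of a matrix. The density becomes the exponential of a linear function and the generic fibers are tori, so both can be sampled. For general $K$, Leake and Vishnoi~\cite{LV2} showed how to compute the parameters of maximum entropy distributions, but to our knowledge the sampling problem has remained open. One may expect the method of~\cite{LMV} to adapt to $SO(n)$. It does not carry over to $Sp(n)$, where the eigenvalues of corners are too few to form an integrable system and the fibers are not tori (see~\cite{Ha}).

We solve the problem for all $K$. The cost of an algorithm is counted in \textit{operations} on real numbers: arithmetic, comparisons, square roots, $\exp$, $\log$, and draws of uniform and normal random variables. We separately count \textit{diagonalizations}, i.e.\ conjugations of a given element into the Weyl chamber. For a classical group a diagonalization is a Hermitian eigenvalue problem.

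\begin{customthm}{0}[cf.\ Theorem~\ref{groupmain}]
Let $N=\dim K$. An exact sample from the density proportional to $e^{\ip yX}$ on the orbit of $\la$ can be drawn with an expected number of operations and diagonalizations that is polynomial in $N$ and linear in $\log(2+|y||\la|)$.
\end{customthm}

The algorithm simulates more and more accurate noisy observations of the desired sample. This is Eldan's stochastic localization~\cite{E} in the form given in~\cite{EM}. It was turned into a sampling method in~\cite{EMS}, and in~\cite{AHL} it was combined with an oracle for the Laplace transform to sample discrete distributions. We add two rejection rules which make the simulation exact and bring it to an end after finitely many steps. The first uses the fact that an orbit lies on a sphere, so that a Gaussian envelope can be read off from Harish-Chandra's formula. The second uses a Gaussian matrix with an external source, whose eigenvectors have a Harish-Chandra distribution with a random spectrum.

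We then turn to the other symplectic version of the HCIZ distribution, in which $Sp(n)$ acts on quaternionic Hermitian matrices. Harish-Chandra's formula does not apply here. The GT polytope is available, but the density on it is a product of positive and negative powers of linear forms. We prove that this product is log-concave (Theorem~\ref{concave}) and obtain a polynomial-time sampler (Theorem~\ref{quatmain}). The same argument gives a randomized approximation scheme for multivariate Bessel functions with $\beta\ge2$. We do not settle the case of real symmetric matrices, $\beta=1$.

\section{Adjoint orbits}

\subsection{Chambers}

We only need a few properties of the adjoint representation. They are a version of the normal decomposition systems of~\cite{L}. Let a compact group $K$ act orthogonally on a Euclidean space $V$ of dimension $N\ge1$.

\begin{definition}\label{chamber}
A \textit{chamber} is a closed convex cone $C\subset V$, with linear span $\fa$, such that
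\begin{enumerate}
\item every $K$-orbit meets $C$;
\item $\ip x{kx'}\le\ip x{x'}$ for all $x,x'\in C$ and $k\in K$;
\item almost every vector in $V$ is \textit{regular}, i.e.\ its orbit meets the interior of $C$ in $\fa$.
\end{enumerate}
\end{definition}

A closed Weyl chamber in $\fk$ is a chamber. Here (1) and (3) are classical and (2) follows from Kostant's convexity theorem~\cite{K}.

Fix a chamber. For $x\in V$ let $x^+$ be a point of $C$ in the orbit of $x$. Property (2) gives
\begin{equation}\label{lipschitz}
|x^+-x'^+|\le|x-x'|,
\end{equation}
in particular, $x^+$ is unique. A \textit{diagonalization} of $x$ returns $x^+$ and the matrix of some $k\in K$ with $x=kx^+$.

Let $K_0\subset K$ be the pointwise stabilizer of $\fa$ and put $F=K/K_0$. In the adjoint case $F$ is the flag manifold. For $k\in F$ and $x\in\fa$ the vector $kx$ is well defined. If $m\in K$ fixes an interior point of $C$, then $m\in K_0$. Indeed, for $x\in C$ the linear function $u\mapsto\ip u{x-mx}$ is nonnegative on $C$ and vanishes at that point. It therefore vanishes on $\fa$, and $u=x$ gives $mx=x$. Hence a regular vector $x$ determines a unique $k\in F$ with $x=kx^+$.

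\begin{definition}
For $z\in V$ and $\la\in C$ set
\[Z_\la(z)=\int_F e^{\ip z{k\la}}dk,\qquad \mu_{z,\la}(dk)=\frac{e^{\ip z{k\la}}}{Z_\la(z)}\,dk,\]
where $dk$ is the invariant probability measure on $F$.
\end{definition}

If $k$ has law $\mu_{y,\la}$, then $k\la$ has the desired law on the orbit. By equivariance it suffices to treat $y\in C$.

Choose $\rho\in\fa$ such that the unit ball of $\fa$ centered at $\rho$ lies in $C$, and choose $\kappa\ge\max(1,|\rho|)$. Call $\la$ \textit{deep} if the ball of radius $1/\kappa$ in $\fa$ centered at $\la$ lies in $C$. Throughout this section we use the constants
\[a=\frac1{N+3},\qquad \delta=\frac a{4\kappa},\qquad T=\frac{4N}{\delta^2}.\]
We write $g$ for a standard Gaussian vector in $V$ and $\varphi_h$ for the density of $\sqrt h\,g$.

\subsection{Gaussian observations}

Fix $\la\in C$ and abbreviate $Z=Z_\la$. Our first rejection rule produces a noisy observation of a sample without producing the sample itself.

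\begin{lem}\label{step}
Let $z,x\in V$ and $h>0$. Let $X=k\la$, where $k$ has law $\mu_{z,\la}$ and is independent of $g$. Draw $\xi$ from the density $p(\xi)=\varphi_{(1+a)h}(\xi-hx)$ and accept it with probability
\begin{equation}\label{accept}
\frac{Z(z+\xi)}{Z(z-hx/a)}\,\exp\left(\frac{|\xi-hx|^2}{2(1+a)h}-\frac{|\xi|^2}{2h}-\frac{h|\la|^2}2-\frac{h(|\la|^2+|x|^2)}{2a}\right).
\end{equation}
This number is at most $1$. If trials are repeated until one is accepted, then the result has the law of $hX+\sqrt h\,g$, and the expected number of trials is
\[M=(1+a)^{N/2}\;\bE\exp\frac{h|X-x|^2}{2a}.\]
\end{lem}
\begin{proof}
Since $|X|=|\la|$, the density of $hX+\sqrt h\,g$ is
\[q(\xi)=\bE\,\varphi_h(\xi-hX)=\varphi_h(\xi)\,e^{-h|\la|^2/2}\,\frac{Z(z+\xi)}{Z(z)}.\]
For the same reason
\[M=(1+a)^{N/2}\,e^{h(|\la|^2+|x|^2)/(2a)}\,\frac{Z(z-hx/a)}{Z(z)}.\]
Thus~\eqref{accept} equals $q(\xi)/(Mp(\xi))$, and it remains to check that $q\le Mp$. Apply the inequality $|u+v|^2\le(1+a)|u|^2+(1+a^{-1})|v|^2$ to $u=\xi-hX$ and $v=h(X-x)$. This gives
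\[\frac{|\xi-hx|^2}{2(1+a)h}\le\frac{|\xi-hX|^2}{2h}+\frac{h|X-x|^2}{2a},\]
that is, $\varphi_h(\xi-hX)\le(1+a)^{N/2}e^{h|X-x|^2/(2a)}p(\xi)$. Now take expectations.
\end{proof}

We iterate this rule until the following condition holds.

\begin{definition}
A pair $(z,t)\in V\times\bR_{>0}$ is \textit{aligned} if $t\ge T$ and $|z^+/t-\la|\le\delta$.
\end{definition}

\begin{proposition}\label{localize}
Let $y\in C$ with $|y|\le1$, let $\la$ be deep and let $L\ge\max(1,|\la|)$. One can generate a random aligned pair $(z,t)$ such that
\[\bE\,\mu_{z,\la}=\mu_{y,\la},\]
using an expected number $O(N^2\log(2N\kappa L))$ of the trials in Lemma~\ref{step}. Almost surely, $Z$ is evaluated only at regular vectors.
\end{proposition}
\begin{proof}
We first describe the process to be simulated. Let $k$ have law $\mu_{y,\la}$, let $X=k\la$ and let $B_t$ be an independent standard Brownian motion in $V$. For $j\ge0$ set
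\[t_j=\frac a{4L^2}(1+a^2)^j,\qquad w_j=t_jX+B_{t_j},\qquad z_j=y+w_j.\]
Given $k$, the vectors $w_0,w_1-w_0,\dots,w_j-w_{j-1}$ are independent Gaussians. Since $|X|$ is constant, their joint density is $e^{\ip{w_j}X}$ times a factor that does not depend on $k$. Therefore
\begin{equation}\label{posterior}
\text{the conditional law of $k$ given $w_0,\dots,w_j$ is $\mu_{z_j,\la}$.}
\end{equation}

Let $J$ be the first $j$ for which $(z_j,t_j)$ is aligned. By~\eqref{lipschitz} we have
\[|z_j^+/t_j-\la|\le|z_j/t_j-X|\le(1+|B_{t_j}|)/t_j.\]
If $t_j\ge T$, then $1/t_j\le\delta/2$, so $J>j$ implies $|B_{t_j}|>\delta t_j/2$. Since $\bE|B_t|^2=Nt$, Markov's inequality gives
\begin{equation}\label{tail}
\bP(J>j)\le\min(1,T/t_j)\qquad\text{for all }j\ge0.
\end{equation}
In particular, $J$ is almost surely finite. The event $J=j$ is determined by $w_0,\dots,w_j$. Summing~\eqref{posterior} over these events yields $\bE\,\mu_{z_J,\la}=\mu_{y,\la}$. So we may output $(z_J,t_J)$.

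Next we simulate the $w_j$ without access to $X$. To draw $w_0$, apply Lemma~\ref{step} with $z=y$, $x=-\la$ and $h=t_0$. Here $|X-x|\le2L$, hence $M\le e$. By~\eqref{posterior}, to draw $w_{j+1}-w_j$ given $w_0,\dots,w_j$ we may apply the lemma with
\[z=z_j,\qquad x=w_j/t_j,\qquad h=t_{j+1}-t_j=a^2t_j.\]
Now $X-x=-B_{t_j}/t_j$, so the conditional expectation of the number of trials is
\[M_j=(1+a)^{N/2}\;\bE\left[\left.\exp\frac{a|B_{t_j}|^2}{2t_j}\,\right|\,w_0,\dots,w_j\right].\]
By Jensen's inequality,
\[\bE M_j^2\le(1+a)^N\,\bE e^{a|g|^2}=(1+a)^N(1-2a)^{-N/2}\le e^2.\]
This step is only performed if $J>j$. By the Cauchy--Schwarz inequality and~\eqref{tail}, the expected total number of trials is at most
\[e+e\sum_{j\ge0}\min\left(1,\sqrt{T/t_j}\right)=O\left(a^{-2}\log(T/t_0)\right).\]
As $T/t_0=256N\kappa^2L^2/a^3$, this is the claimed bound.

Finally, consider the arguments of $Z$ in~\eqref{accept}. The vector $z+\xi$ has a density. The vector $z-hx/a$ is $y+t_0\la/a$ in the first step, which is an interior point of $C$. In later steps it is $y+(1-a)w_j$, which has a density. All of these are almost surely regular.
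\end{proof}

\subsection{Gaussian ensembles}

Our second rejection rule samples from $\mu_{z,\la}$ once $(z,t)$ is aligned. It does not use $Z$.

\begin{proposition}\label{finish}
Let $\la$ be deep, let $(z,t)$ be aligned and put $s=(1+a)t$. Draw $G=z/s+g/\sqrt s$ and write $G=k\la'$ with $\la'=G^+$ and $k\in F$. For $x\in\fa$ denote
\[D(x)=\ip{z^+}x-\ip z{kx}.\]
If $\la-\la'\in C$, accept $k$ with probability $e^{-D(\la-\la')}$, and otherwise reject it. Then the probability of acceptance is at least $e^{-2}/2$, and the accepted $k$ has law $\mu_{z,\la}$.
\end{proposition}
\begin{proof}
The function $D$ is linear, and it is nonnegative on $C$ by Definition~\ref{chamber}(2). So the rule is well defined.

The law of $G$ is obtained from that of $g/\sqrt s$ by multiplying by $e^{\ip zG}$ and normalizing. The law of $g/\sqrt s$ is $K$-invariant, so under it $k$ is uniform and independent of $\la'$. Consequently, under the law of $G$ the conditional density of $k$ given $\la'$ is proportional to $e^{\ip z{k\la'}}$. The acceptance probability is $e^{\ip z{k(\la-\la')}}$ times a function of $\la'$. Thus the accepted $k$ has law $\mu_{z,\la}$, whatever the value of $\la'$.

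With probability at least $1/2$ we have $|g|^2\le2N$. Assume this and write $\la'=\la/(1+a)+u$ with $u\in\fa$. By~\eqref{lipschitz} and alignment,
\[|u|\le|\la'-z^+/s|+\frac{|z^+/t-\la|}{1+a}\le\sqrt{2N/T}+\delta\le\frac a{2\kappa}.\]
Since $a\le1/4$, we have $(1+a)(1+2a)<2$. As $\la$ is deep, both of the vectors
\[\la-\la'=\frac a{1+a}\la-u,\qquad 2a\la'-(\la-\la')=\frac a{1+a}\la+(1+2a)u\]
lie in $C$. The second inclusion implies $D(\la-\la')\le2aD(\la')$. Furthermore,
\[D(\la')=\frac s2\left(|G-z/s|^2-|\la'-z^+/s|^2\right)\le\frac{|g|^2}2\le N.\]
Hence $D(\la-\la')\le2aN\le2$, and $k$ is accepted with probability at least $e^{-2}$.
\end{proof}

\subsection{Exact sampling}

Together, the two rules reduce sampling to integration for every representation with a chamber.

\begin{thm}\label{reduction}
Let $y,\la\in C$. An exact sample from $\mu_{y,\la}$ can be drawn in an expected number
\[O\left(N^2\log\big(N\kappa(2+|y||\la|)\big)\right)\]
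of rounds, with an expected number $O(N^2)$ of further operations. A round consists of $O(N)$ operations, $O(1)$ diagonalizations and at most one evaluation of a ratio $Z_{\tilde\la}(x)/Z_{\tilde\la}(x')$ with $\tilde\la,x,x'$ regular.
\end{thm}
\begin{proof}
The measure $\mu_{y,\la}$ does not change if we replace $(y,\la)$ with $(y/|y|,|y|\la)$, or with $(0,0)$ when $y=0$. So we may assume that $|y|\le1$, with $|\la|$ equal to the original product $|y||\la|$.

The vector $\tilde\la=\la+\rho/\kappa$ is deep and has length at most $L=1+|\la|$. Apply Proposition~\ref{localize} to $y$ and $\tilde\la$, and then repeat the trial in Proposition~\ref{finish} until it succeeds. The result $k$ has law $\mu_{y,\tilde\la}$. Accept $k$ with probability
\[\exp\left(-1-\ip y{k\rho}/\kappa\right)\in[e^{-2},1],\]
and start again if it is rejected. The accepted $k$ has law $\mu_{y,\la}$. By Wald's identity the restarts multiply the expected cost by at most $e^2$. The further operations come from applying $k$ to a vector, which is done $O(1)$ times in expectation.
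\end{proof}

We now return to $V=\fk$, given as the orthogonal sum of its center and its simple ideals, with $C$ a closed Weyl chamber. Let $W$ be the Weyl group and let $\pi(x)$ be the product of $\ip\alpha x$ over the positive roots $\alpha$. Harish-Chandra's formula~\cite{HC} states that for regular $x,\la\in\fa$
\begin{equation}\label{hc}
Z_\la(x)=\frac c{\pi(x)\pi(\la)}\sum_{w\in W}\sgn(w)\,e^{\ip x{w\la}},
\end{equation}
where $c$ does not depend on $x$ or $\la$.

\begin{thm}\label{groupmain}
Let $K$ be a compact connected Lie group of dimension $N$, let $y,\la\in\fk$ and put $b=\log\big(N(2+|y||\la|)\big)$. An exact sample from the density proportional to $e^{\ip yX}$ on the orbit of $\la$ can be drawn with an expected number of $O(N^2b)$ diagonalizations and $O(N^{7/2}b)$ operations. The implied constants are absolute.
\end{thm}
\begin{proof}
After two diagonalizations we may assume that $y,\la\in C$, and we apply Theorem~\ref{reduction}.

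First we show that one can take $\kappa=2N$. Consider a simple ideal with root system $\Phi$, rank $r$, Coxeter number $|\Phi|/r$ and long roots of length $l$. Define its component $\rho'$ of $\rho$ by $\ip\alpha{\rho'}=l$ for all simple roots $\alpha$. Then $\rho'$ is at distance at least $1$ from every wall. Heights of roots are less than the Coxeter number in absolute value, and the Weyl group acts irreducibly, so
\[|\Phi|\,l^2\,\frac{|\Phi|^2}{r^2}\ge\sum_{\alpha\in\Phi}\ip\alpha{\rho'}^2=\frac{|\rho'|^2}r\sum_{\alpha\in\Phi}|\alpha|^2\ge\frac{|\rho'|^2\,|\Phi|\,l^2}{3r}.\]
Thus $|\rho'|^2\le3|\Phi|^2$. Summing over the ideals gives $|\rho|^2\le3N^2$.

It remains to evaluate the ratios. We have $Z_\la(x)=Z_\la(x^+)$, and the constant $c$ in~\eqref{hc} cancels. The sum in~\eqref{hc} is a product over the center and the simple ideals. In standard orthonormal coordinates the factors of types A, B or C, and D are, respectively,
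\[\det\left(e^{x_i\la_j}\right),\qquad\det\left(2\sinh x_i\la_j\right),\qquad\tfrac12\det\left(2\cosh x_i\la_j\right)+\tfrac12\det\left(2\sinh x_i\la_j\right).\]
A factor of exceptional type has a bounded number of terms. An ideal of rank $r$ therefore requires $O(r^3)$ operations. Its dimension is at least $r^2$, so one ratio costs $O(N^{3/2})$ operations and two diagonalizations.
\end{proof}

Note that no assumption is made on the gaps in the spectra of $y$ and $\la$. In particular, Theorem~\ref{groupmain} covers singular orbits such as the Lagrangian and orthogonal Grassmannians.

\section{Quaternionic matrices}

\subsection{Gelfand--Tsetlin polytopes}

Let $n\ge2$ and $\la=(\la_1>\dots>\la_n)$. The \textit{GT polytope} $\cP(\la)$ consists of all arrays $\mathbf x=(x^1,\dots,x^n)$ with $x^k\in\bR^k$, $x^n=\la$ and
\[x^{k+1}_i\ge x^k_i\ge x^{k+1}_{i+1}.\]
We view it as a subset of $\bR^{n(n-1)/2}$. The differences between the two sides of these inequalities will be called \textit{slacks}.

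\begin{definition}
For $x\in\bR^k$ and $u\in\bR^{k+1}$ with $u_1>x_1>u_2>\dots>x_k>u_{k+1}$ set
\[H(x,u)=\frac{\prod_{i<j}(x_i-x_j)\prod_{i<j}(u_i-u_j)}{\prod_{i,j}|u_j-x_i|}.\]
For $y\in\bR^n$ set $\ell_y(\mathbf x)=\sum_{k=1}^ny_k\left(\sum_ix^k_i-\sum_ix^{k-1}_i\right)$, where $x^0$ is empty. For $\beta>0$ let
\[f_{y,\beta}(\mathbf x)=e^{\ell_y(\mathbf x)}\prod_{k=1}^{n-1}H(x^k,x^{k+1})^{1-\beta/2}\]
in the interior of $\cP(\la)$, and let $f_{y,\beta}=0$ elsewhere.
\end{definition}

After normalization $f_{0,\beta}$ is the density of the \textit{$\beta$-corners process}. The ratio $\int f_{y,\beta}\big/\int f_{0,\beta}$ is the \textit{multivariate Bessel function} of $y$ and $\la$, see~\cite{GM}. The connection with matrices is the following result.

\begin{proposition}[\cite{Ne}]\label{corners}
Let $U$ be Haar distributed in the quaternionic unitary group $Sp(n)$. The spectra of the upper left corners of $U\diag(\la)U^*$ form a point of $\cP(\la)$ whose density is proportional to $f_{0,4}$.
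\end{proposition}

We also recall a classical construction. Let $x$ and $u$ interlace strictly. There are unique numbers $d\in\bR$ and $v_1,\dots,v_k>0$ for which the real symmetric matrix
\[S(x,u)=\begin{pmatrix}\diag(x)&v\\ v^T&d\end{pmatrix}\]
has spectrum $u$. Indeed, this condition is the identity
\[\frac{\prod_j(\zeta-u_j)}{\prod_i(\zeta-x_i)}=\zeta-d-\sum_i\frac{v_i^2}{\zeta-x_i},\]
and the residues of the left-hand side are negative by interlacing. The eigenvector of $S(x,u)$ with eigenvalue $u_j$ is
\begin{equation}\label{eigenvector}
\left(\frac{v_1}{u_j-x_1},\dots,\frac{v_k}{u_j-x_k},1\right)^T.
\end{equation}

\subsection{Log-concavity}

For $\beta>2$ the differences within one row of $\mathbf x$ enter $f_{y,\beta}$ with negative exponents. Log-concavity therefore cannot be checked factor by factor.

\begin{thm}\label{concave}
The function $\log H$ is convex on the set of strictly interlacing pairs, and $H(x,u)\ge(u_1-u_{k+1})^{-k}$. In particular, $f_{y,\beta}$ is log-concave for $\beta\ge2$.
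\end{thm}
\begin{proof}
Let $A$ be the square matrix of size $k+1$ with $A_{ij}=1/(u_j-x_i)$ for $i\le k$ and $A_{k+1,j}=1$. Cauchy's determinant formula, with one variable sent to infinity, gives $H=|\det A|$.

Fix a point $(x,u)$. The vectors~\eqref{eigenvector} are the columns of $D_1A$ with $D_1=\diag(v_1,\dots,v_k,1)$, and they are pairwise orthogonal. Hence $O=D_1AD_2$ is an orthogonal matrix, where the diagonal matrix $D_2$ consists of their inverse lengths. These lengths are at least $1$, so $H\ge(v_1\cdots v_k)^{-1}$. Each $v_i$ is at most the operator norm of $S(x,u)-u_{k+1}I$, which is $u_1-u_{k+1}$. This proves the lower bound.

Now move $(x,u)$ along a line with velocity $(\dot x,\dot u)$, keeping $D_1$ and $D_2$ fixed. Put $r_{ij}=(\dot u_j-\dot x_i)/(u_j-x_i)$ for $i\le k$ and $r_{k+1,j}=0$. Then
\[\dot A_{ij}=-r_{ij}A_{ij},\qquad\ddot A_{ij}=2r_{ij}^2A_{ij}.\]
Let $Q$ be the matrix with entries $r_{ij}O_{ij}$ and let $\|\cdot\|$ denote the Frobenius norm. At the chosen point $A^{-1}=D_2O^TD_1$, and we obtain
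\[(\log|\det A|)''=\tr(A^{-1}\ddot A)-\tr\big((A^{-1}\dot A)^2\big)=2\|Q\|^2-\tr\big((O^TQ)^2\big).\]
The last trace is at most $\|O^TQ\|^2=\|Q\|^2$. Thus the second derivative is nonnegative.
\end{proof}

\subsection{Approximate sampling}

We use the polynomial-time algorithms for log-concave functions in the following form.

\begin{proposition}[\cite{LoV1,LoV2}]\label{logconcave}
Let a nonzero log-concave function $f$ on $\bR^m$ be given by an evaluation oracle. Suppose we are given a point and numbers $0<r\le R$ and $E\ge1$ such that $f$ vanishes outside the ball of radius $R$ about this point, while $f\ge e^{-E}\sup f$ on the ball of radius $r$. Then one can sample from $f/\int f$ within total variation distance $\eps$ at a cost polynomial in $m$, $E$, $\log(R/r)$ and $\log(1/\eps)$. With probability at least $3/4$ one can compute $\int f$ within a factor $1+\eps$, at a cost polynomial in $m$, $E$, $\log(R/r)$ and $1/\eps$.
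\end{proposition}

\begin{proposition}\label{pattern}
Let $\beta\ge2$ and $0<\eta\le1\le L$. Suppose that $\la_i-\la_{i+1}\ge\eta$ for all $i$, that $\la_1-\la_n\le L$, and that $y_1\ge\dots\ge y_n$ with $|y|\le1$. One can sample from the density proportional to $f_{y,\beta}$ within total variation distance $\eps$ at a cost polynomial in $n$, $\beta$, $\log(L/\eta)$ and $\log(1/\eps)$. With $1/\eps$ in place of $\log(1/\eps)$, one can also compute the multivariate Bessel function within a factor $1+\eps$ with probability at least $3/4$.
\end{proposition}
\begin{proof}
By Theorem~\ref{concave} it suffices to supply the data required in Proposition~\ref{logconcave}. Let $\mathbf c$ be the array whose entry $c^k_i$ is the average of $\la_i,\dots,\la_{i+n-k}$. Its slacks are at least $\eta/2$. On the ball $\mathcal B$ of radius $\eta/8$ about $\mathbf c$ all slacks are therefore at least $\eta/4$.

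For $k<n$ the coefficient of $x^k_i$ in $\ell_y$ is $y_k-y_{k+1}\in[0,2]$. So $\ell_y$ varies by at most $n^2L$ on $\cP(\la)$, and it is maximal at the array $\mathbf p$ with $p^k_i=\la_i$. Put $\tau=1/(n^2L)$ and consider the ball $(1-\tau)\mathbf p+\tau\mathcal B$. On this ball $\ell_y\ge\ell_y(\mathbf p)-1$ and all slacks are at least $\sigma=\tau\eta/4$. Every difference occurring in $H(x^k,x^{k+1})$ then has absolute value in $[\sigma,L]$, hence
\[H(x^k,x^{k+1})\le L^{k^2}\sigma^{-k(k+1)}.\]
On the other hand, Theorem~\ref{concave} gives $H(x^k,x^{k+1})\ge L^{-k}$ in the whole interior of $\cP(\la)$. We may thus take
\[r=\tau\eta/8,\qquad R=nL,\qquad E=1+\beta n^3\log(L/\sigma).\]
The same data serve for $f_{0,\beta}$. For the last claim, estimate both integrals and take medians of a few independent runs.
\end{proof}

It remains to pass from arrays back to matrices. This step is the quaternionic version of the lifting used in~\cite{LMV}.

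\begin{thm}\label{quatmain}
Let $y,\la\in\bR^n$ and $0<\eps<1$. Consider the distribution on the matrices $X=U\diag(\la)U^*$, $U\in Sp(n)$, whose density with respect to the invariant measure is proportional to $\exp\sum_ky_kX_{kk}$. One can sample from it within total variation distance $\eps$, using a number of operations and diagonalizations that is polynomial in $n$, $\log(2+|y||\la|)$ and $\log(1/\eps)$.
\end{thm}
\begin{proof}
We may assume that $y$ and $\la$ are weakly decreasing. It suffices to sample the coset of $U$ in $Sp(n)/Sp(1)^n$, and we rescale as in Theorem~\ref{reduction} so that $|y|\le1$. Put $\eta=\eps/(4n^2)$ and replace $\la$ with $\la+\eta(n-1,\dots,1,0)$. This changes the exponent by at most $\eps/4$, so it changes the law of the coset by at most $\eps/2$ in total variation. The new spectrum is simple, and the coset is recovered from $X$ by one diagonalization. We now have to sample $X$ for the new $\la$.

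Let $X_k$ be the upper left $k\times k$ corner of $X$ and let $\mathbf x$ be the array of spectra of the corners. Then $\sum_ky_kX_{kk}=\ell_y(\mathbf x)$. By Proposition~\ref{corners} the density of $\mathbf x$ is proportional to $f_{y,4}$, and we sample it within distance $\eps/2$ by Proposition~\ref{pattern}.

Since the exponent is a function of $\mathbf x$, the conditional law of $X$ given $\mathbf x$ is the same as for $y=0$. For $y=0$ the law of $X$ is invariant under conjugation by $Sp(k)\times\{1\}$, which preserves $x^k,\dots,x^n$. The remaining rows of $\mathbf x$ are functions of $X_k$. Hence the conditional law of $X_{k+1}$ given $\mathbf x$ and $X_k$ is invariant under the stabilizer of $X_k$ in $Sp(k)$.

Write $X_k=U_k\diag(x^k)U_k^*$. Almost surely $\mathbf x$ is an interior point, so this stabilizer is $U_kSp(1)^kU_k^*$. Conjugating $X_{k+1}$ by $\diag(U_k^*,1)$ and then by a suitable diagonal matrix of unit quaternions makes it real, with nonnegative entries above the diagonal in the last column. The result must be $S(x^k,x^{k+1})$. So the last column of $X_{k+1}$ consists of the vector $U_k(q_1v_1,\dots,q_kv_k)^T$ followed by $d$, where the $q_i$ are unit quaternions. By the invariance just noted, the $q_i$ are independent and uniform. Starting from $X_1=x^1_1$, we can therefore draw $X_2,\dots,X_n=X$ from their exact conditional laws.
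\end{proof}

For real symmetric matrices the relevant density is $f_{y,1}$, which by Theorem~\ref{concave} is log-convex in the interior of $\cP(\la)$. Theorem~\ref{reduction} does apply to this case, but we do not know an efficient way to evaluate the ratios that it requires.

\end{document}
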